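\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the functional Breuer--Major theorem with Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional Breuer--Major theorem with Poisson noise, due to Kong and Wang, under their sharp regularity condition. Taylor's formula bounds the part of the chaos expansion that has at least $d$ distant variables. An $L^2$ maximal inequality, obtained by writing partial sums as averages of martingales, then reduces the theorem to the case of finitely dependent sequences. The proof needs no Littlewood--Paley decomposition, spectral gap inequality or interpolation.
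\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Breuer--Major theorem for Gaussian and Poisson noise}

Let $(X_j)$ be a stationary sequence of standard Gaussian variables whose correlations belong to $\ell^d(\ZZ)$, and suppose that $\phi(X_0)$ is square integrable. Breuer and Major \cite{BM83} proved that, once the chaoses of order less than $d$ are removed, the normalised partial sums of $\phi(X_j)$ have Brownian finite-dimensional limits. Tightness was obtained in \cite{CS89,BH02} under decay conditions on the Hermite coefficients, and in \cite{NN20} when $\phi(X_0)\in L^p$ for some $p>2$. The finite variance case was treated in \cite{MPZ26} under an extra condition on the covariance, and in general in \cite{MZ26,BH26}.

Kong and Wang \cite{KW25} proved the corresponding theorem for moving averages of a Poisson point process. Here $\phi$ must have some regularity, and they found the sharp exponent. Their proof, the only one we know of, decomposes $\phi$ into Littlewood--Paley blocks. Each block is estimated in $L^2$ by splitting its chaos kernels, and in a higher $L^p$ by an iterated spectral gap inequality. Interpolating the two estimates gives tightness. A third estimate, for the error made by truncating the moving average, gives the finite-dimensional limits.

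We prove the same theorem in two steps, without decomposing $\phi$.

The first step bounds the part of the chaos expansion of $\phi(X_0)$ with at least $d$ variables outside $(-R,R)$. Write $X_0=U+V$, where $U$ comes from the noise in $(-R,R)$ and $V$ from the rest. A polynomial in $V$ of degree less than $d$, with coefficients depending on $U$, contributes nothing to this part. So this part is no larger in $L^2$ than the Taylor remainder of $\phi(U+V)$, and the sharp exponent can be read off from that remainder.

The second step is a maximal inequality for general Poisson functionals. A term of the expansion with at least $d$ variables, fewer than $d$ of them outside an interval, has a variable inside that interval. Sums of such terms over disjoint intervals turn out to be averages of martingales, so Doob's inequality applies. This controls the truncation error uniformly in time, and no separate proof of tightness is needed.

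Several ideas come from earlier work. Counting with $d$ variables of a kernel is suggested by the near/far splitting in \cite[Lemma~3.3]{KW25}, and that paper also uses finitely dependent approximations. For $d=1$, our criterion (Theorem~\ref{thm:criterion}) is a near-epoch dependence condition of the kind used by Billingsley \cite[Section~21]{Bil68} and McLeish \cite{McL75}. Taylor expansion in the remote part of a moving average is used by Ho and Hsing \cite{HH97}. Averaging over a random set of indices is a standard decoupling device; see \cite{BT87} and \cite[Section~6.1]{Ver18}. In the Gaussian case, \cite{MPZ26} splits the sums into residue classes, and \cite{MZ26} deduces the functional limit from an $L^2$ maximal inequality, proved there by different means.

\subsection{Main result}

Let $\eta$ be a Poisson point process on $\RR$ whose intensity is Lebesgue measure, and let $I_k$ be the associated Wiener--It\^o integral of order $k$. If $F=\sum_{k\ge0}I_k(f_k)$, we put $\tT^{\ge d}F=\sum_{k\ge d}I_k(f_k)$. For real $\psi\in L^2(\RR)$ and $\phi:\RR\to\RR$, set
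\begin{equation*}
 X_j=I_1\bigl(\psi(\cdot-j)\bigr),\qquad
 Y_n(t)=\frac1{\sqrt n}\sum_{j=0}^{[nt]-1}\phi(X_j),\qquad t\in[0,1].
\end{equation*}
The nonlinearity is taken in the weighted H\"older--Zygmund classes of \cite{KW25}.

\begin{defn}\label{def:class}
Let $M\ge0$ and $\gamma>0$, and let $k$ be the largest integer strictly less than $\gamma$. A $k$ times differentiable function $\phi$ belongs to $\cC_M^\gamma$ if, uniformly in $x\in\RR$ and $0<|h|<1$, we have $|\phi^{(i)}(x)|\lesssim(1+|x|)^M$ for $0\le i\le k$, and
\begin{align*}
 |\phi^{(k)}(x+h)-\phi^{(k)}(x)|&\lesssim(1+|x|)^M|h|^{\gamma-k}&&\text{if }\gamma\notin\NN,\\
 |\phi^{(k)}(x+h)-2\phi^{(k)}(x)+\phi^{(k)}(x-h)|&\lesssim(1+|x|)^M|h|&&\text{if }\gamma\in\NN.
\end{align*}
\end{defn}

Put $q_\alpha=\frac1{2\alpha-1}$, and let $B$ be a standard Brownian motion on $[0,1]$. The next two statements are Theorems~1.2 and~1.3 of \cite{KW25}.

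\begin{thm}\label{thm:main}
Let $d\ge1$ be an integer, $\alpha>\frac12+\frac1{2d}$ and $\gamma>q_\alpha$. Assume that $\phi\in\cC_M^\gamma$ for some $M\ge0$, and that
\begin{equation}\label{as:psi}
 |\psi(x)|\le C_\psi(1+|x|)^{-\alpha},\qquad x\in\RR,
\end{equation}
for some constant $C_\psi$. Then the limit
\begin{equation*}
 \mu^2=\lim_{n\to\infty}\frac1n\E\biggl|\sum_{j=0}^{n-1}\tT^{\ge d}\phi(X_j)\biggr|^2
\end{equation*}
exists and is finite, and $\tT^{\ge d}Y_n\to\mu B$ in law in the Skorohod space $\mathbf D([0,1])$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:tail}, Theorem~\ref{thm:criterion} applies to $F=\phi(X_0)$.
\end{proof}

The polygonal version of $Y_n$ is $Z_n(t)=Y_n(t)+\frac{nt-[nt]}{\sqrt n}\phi(X_{[nt]})$.

\begin{thm}\label{thm:continuous}
In the setting of Theorem~\ref{thm:main}, $\tT^{\ge d}Z_n\to\mu B$ in law in $\mathbf C([0,1])$.
\end{thm}

\begin{proof}
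Let $\xi=\tT^{\ge d}\phi(X_0)\in L^2$. For $\varepsilon>0$, stationarity and a union bound give
\begin{equation*}
 \mathbf P\Bigl(\sup_t|\tT^{\ge d}Z_n(t)-\tT^{\ge d}Y_n(t)|>\varepsilon\Bigr)\le(n+1)\,\mathbf P(\xi^2>\varepsilon^2n)\longrightarrow0.
\end{equation*}
Hence $\tT^{\ge d}Z_n\to\mu B$ in law in $\mathbf D([0,1])$. All these processes are continuous, and the Skorohod topology restricts to the uniform topology on $\mathbf C([0,1])$.
\end{proof}

Theorem~\ref{thm:main} fails at $\gamma=q_\alpha$ by \cite[Proposition~1.4]{KW25}; we do not revisit that example. We use no result of \cite{KW25} in the proofs. The results we quote are the Poisson chaos expansion, Doob's inequality, and the invariance principle for finitely dependent sequences.

\subsection*{Notations}

We write $\|\cdot\|$ for the $L^2$ norm of a random variable and $[x]$ for the integer part of $x$. Constants implicit in $\lesssim$ depend only on $\phi$, $C_\psi$ and the fixed exponents. The integer $d\ge1$ is fixed throughout.

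\subsection*{Organisation of this article}

Section~\ref{sec:prelim} recalls the chaos expansion and Taylor's formula. Sections~\ref{sec:tail} and~\ref{sec:max} carry out the two steps described above. Section~\ref{sec:conv} deduces convergence in law.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chaos expansion for the Poisson point process}

Let $L^2_\eta$ be the space of real square integrable functionals $F=f(\eta)$. The operators $D_xF=f(\eta+\delta_x)-f(\eta)$, $x\in\RR$, commute with one another. By \cite[Theorems~18.6 and~18.10]{LP18}, each $F\in L^2_\eta$ has a unique expansion $F=\sum_{k\ge0}I_k(f_k)$ with symmetric $f_k\in L^2(\RR^k)$, and
\begin{equation}\label{e:chaos}
 f_k(x_1,\dots,x_k)=\frac1{k!}\E D_{x_1}\cdots D_{x_k}F,\qquad
 \|F\|^2=\sum_{k\ge0}k!\,\|f_k\|_{L^2(\RR^k)}^2.
\end{equation}
We view $(f_k)_{k\ge0}$ as one function on the set of all finite tuples $\vec x$ of reals, and call it the \emph{kernel} of $F$. For a bounded, measurable, symmetric function $w$ of $\vec x$, define
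\begin{equation*}
 \mM_wF=\sum_{k\ge0}I_k(wf_k).
\end{equation*}
These operators commute, and they are orthogonal projections when $w$ is an indicator. By \eqref{e:chaos}, $\|\mM_wF\|\le c\|F\|$ if $|w|\le c$ wherever the kernel of $F$ is nonzero.

For a Borel set $W\subset\RR$, let $N_W(\vec x)$ be the number of coordinates of $\vec x$ in $W$, and let $\E_W$ be conditional expectation given $\eta|_W$. Then
\begin{equation}\label{e:cond}
 \E_W=\mM_{\1\{N_{W^c}=0\}}.
\end{equation}
Indeed, these two orthogonal projections have the same range: $D_x$ annihilates functionals of $\eta|_W$ when $x\notin W$, and $I_k(f_k)$ is a functional of $\eta|_W$ when $f_k$ vanishes off $W^k$.

The projections that we shall use are
\begin{equation*}
 Q_R=\mM_{\1\{N_{(-R,R)^c}\ge d\}},\qquad R\ge0.
\end{equation*}
Thus $Q_R$ keeps the tuples with at least $d$ coordinates outside $(-R,R)$. We have $Q_0=\tT^{\ge d}$, and $\|Q_RF\|\to0$ as $R\to\infty$ by dominated convergence. Set
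\begin{equation}\label{e:norm}
 \tnorm F=\sum_{\ell\ge0}2^{\ell/2}\,\|Q_{2^\ell-1}F\|\in[0,\infty].
\end{equation}

Finally, let $\theta^jF=f(\eta(\cdot+j))$. The kernel of $\theta^jF$ is that of $F$ translated by $j$ in every coordinate. We write
\begin{equation*}
 S_nF(t)=\frac1{\sqrt n}\sum_{j=0}^{[nt]-1}\theta^j\tT^{\ge d}F,
\end{equation*}
so that $\tT^{\ge d}Y_n=S_nF$ for $F=\phi(X_0)$.

\subsection{Taylor's formula}

The following elementary estimate is all that we need from Definition~\ref{def:class}.

\begin{lem}\label{lem:taylor}
Let $\phi\in\cC_M^\gamma$, let $s\in(0,\gamma)$ be a non-integer, and put $r=[s]$. Then, for all $u,v\in\RR$,
\begin{equation}\label{e:taylor}
 \biggl|\phi(u+v)-\sum_{i=0}^r\frac{\phi^{(i)}(u)}{i!}v^i\biggr|\lesssim(1+|u|)^M(1+|v|)^M|v|^s.
\end{equation}
\end{lem}

\begin{proof}
For $|v|\ge1$, each term on the left obeys the bound separately. For $|v|<1$, by Taylor's formula it suffices to show that
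\begin{equation*}
 |\phi^{(r)}(u+h)-\phi^{(r)}(u)|\lesssim(1+|u|)^M|h|^{s-r},\qquad 0<|h|<1.
\end{equation*}
This follows from the definition if $\gamma<r+1$, and from the mean value theorem if $\gamma>r+1$. If $\gamma=r+1$, we use the classical doubling argument. Put $\rho(h)=(\phi^{(r)}(u+h)-\phi^{(r)}(u))/h$. The bound on second differences gives $|\rho(2h)-\rho(h)|\lesssim(1+|u|)^M$ for $0<|h|<1$, and the growth bound gives $|\rho(h)|\lesssim(1+|u|)^M$ for $1\le|h|<2$. Hence $|\rho(h)|\lesssim(1+|u|)^M\log(2/|h|)$ for $0<|h|<1$, which is enough since $s-r<1$.
\end{proof}

\section{Decay of the chaos expansion}\label{sec:tail}

The hypotheses on $\phi$ and $\psi$ are used only in this section.

\begin{prop}\label{prop:tail}
In the setting of Theorem~\ref{thm:main}, $\phi(X_0)\in L^2_\eta$ and $\tnorm{\phi(X_0)}<\infty$.
\end{prop}

\begin{proof}
The condition on $\alpha$ says that $q_\alpha<d$. Choose a non-integer $s$ with $q_\alpha<s<\min\{\gamma,d\}$, so that $r=[s]<d$. For $R\ge0$, write $X_0=U+V$ with
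\begin{equation*}
 U=I_1\bigl(\psi\1_{(-R,R)}\bigr),\qquad V=I_1\bigl(\psi\1_{(-R,R)^c}\bigr),
\end{equation*}
and put $\varepsilon=(1+R)^{\frac12-\alpha}\le1$. For $g\in L^2(\RR)\cap L^\infty(\RR)$, we have
\begin{equation*}
 \log\E e^{\pm I_1(g)}\le\int_\RR(e^{\pm g}-1\mp g)\,dx\le e^{\|g\|_{L^\infty}}\|g\|_{L^2}^2.
\end{equation*}
(The first inequality is an identity for simple $g$, by the Poisson law, and extends by Fatou's lemma.) By \eqref{as:psi}, the functions $\psi\1_{(-R,R)}$ and $\varepsilon^{-1}\psi\1_{(-R,R)^c}$ are bounded in $L^2\cap L^\infty$ uniformly in $R$. Hence every moment of $U$ and of $V/\varepsilon$ is bounded uniformly in $R$. In particular, both $\phi(X_0)$ and
\begin{equation*}
 P=\sum_{i=0}^r\frac{\phi^{(i)}(U)}{i!}V^i
\end{equation*}
belong to $L^2_\eta$.

Adding an atom to $\eta$ at a point $x\notin(-R,R)$ leaves $U$ unchanged and replaces $V$ by $V+\psi(x)$. So $D_x$ lowers the degree of a polynomial in $V$ whose coefficients are functions of $U$. Since $r<d$, any $d$ such differences annihilate $P$. By \eqref{e:chaos}, this gives $Q_RP=0$. Lemma~\ref{lem:taylor} and the moment bounds now yield
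\begin{equation}\label{e:tail}
 \|Q_R\phi(X_0)\|\le\|\phi(U+V)-P\|\lesssim\bigl\|(1+|U|)^M(1+|V|)^M|V|^s\bigr\|\lesssim\varepsilon^s.
\end{equation}
As $\varepsilon^s=(1+R)^{-s/(2q_\alpha)}$ and $s>q_\alpha$, the series \eqref{e:norm} converges geometrically.
\end{proof}

\section{A maximal inequality}\label{sec:max}

The following estimate takes the place of a tightness argument.

\begin{prop}\label{prop:max}
For all $F\in L^2_\eta$ and $n\ge1$,
\begin{equation*}
 \Bigl\|\sup_{t\in[0,1]}|S_nF(t)|\Bigr\|\le2^{d+2}\,\tnorm F.
\end{equation*}
\end{prop}

We first treat sums in which each term is attached to its own region of space.

\begin{lem}\label{lem:decoupling}
Let $W_1,\dots,W_n\subset\RR$ be disjoint Borel sets and let $G_1,\dots,G_n\in L^2_\eta$. Suppose that the kernel of $G_i$ vanishes unless $N_{W_i}\ge1$ and $N_{W_i^c}<d$. Then
\begin{equation}\label{e:decoupling}
 \biggl\|\max_{k\le n}\Bigl|\sum_{i=1}^kG_i\Bigr|\biggr\|\le2^{d+1}\biggl(\sum_{i=1}^n\|G_i\|^2\biggr)^{\frac12}.
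\end{equation}
\end{lem}

\begin{proof}
Let $L_i(\vec x)$ be the set of indices $l>i$ such that $W_l$ contains a coordinate of $\vec x$. For $A\subset\{1,\dots,n\}$, put
\begin{equation*}
 w_i^A=2^{1+|L_i|}\,\1\{i\in A,\ A\cap L_i=\varnothing\},\qquad G_i^A=\mM_{w_i^A}G_i.
\end{equation*}
For each $\vec x$, the condition in the indicator holds for a proportion $2^{-1-|L_i(\vec x)|}$ of the sets $A$. Also, $|L_i|\le N_{W_i^c}\le d-1$ wherever the kernel of $G_i$ is nonzero. Therefore
\begin{equation}\label{e:average}
 G_i=2^{-n}\sum_AG_i^A,\qquad\|G_i^A\|\le2^d\|G_i\|.
\end{equation}

Fix $A$, and consider the increasing sets
\begin{equation*}
 K_i=\RR\setminus\bigcup_{l\in A,\ l>i}W_l,\qquad0\le i\le n.
\end{equation*}
The condition $A\cap L_i=\varnothing$ says that all coordinates lie in $K_i$, so $\E_{K_i}G_i^A=G_i^A$ by \eqref{e:cond}. Moreover, $\E_{K_{i-1}}G_i^A=0$. This is trivial if $i\notin A$. If $i\in A$, it follows from \eqref{e:cond}, because $W_i\subset K_{i-1}^c$ and the kernel of $G_i^A$ vanishes unless $N_{W_i}\ge1$.

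Thus $G_1^A,\dots,G_n^A$ are martingale differences for the filtration $\sigma(\eta|_{K_i})$. By Doob's inequality and \eqref{e:average},
\begin{equation*}
 \biggl\|\max_{k\le n}\Bigl|\sum_{i=1}^kG_i^A\Bigr|\biggr\|\le2\biggl(\sum_{i=1}^n\|G_i^A\|^2\biggr)^{\frac12}\le2^{d+1}\biggl(\sum_{i=1}^n\|G_i\|^2\biggr)^{\frac12}.
\end{equation*}
Averaging over $A$ and using the triangle inequality gives \eqref{e:decoupling}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Since $Q_0=\tT^{\ge d}$ and $Q_RF\to0$, we have in $L^2$
\begin{equation}\label{e:telescope}
 \tT^{\ge d}F=\sum_{\ell\ge0}\bigl(Q_{2^\ell-1}-Q_{2^{\ell+1}-1}\bigr)F.
\end{equation}
Let $G$ be the $\ell$-th term and put $R=2^{\ell+1}-1$. Then $\|G\|\le\|Q_{2^\ell-1}F\|$. The kernel of $G$ lives on tuples with at least $d$ coordinates, fewer than $d$ of which lie outside $(-R,R)$. Such a tuple has a coordinate inside $(-R,R)$. Hence $\theta^jG$ satisfies the support condition of Lemma~\ref{lem:decoupling} for the interval $(j-R,j+R)$.

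Split $\{0,\dots,n-1\}$ into residue classes modulo $2R$, of sizes $n_1,\dots,n_{2R}$. Within each class these intervals are disjoint. Applying the lemma to each class, and then the Cauchy--Schwarz inequality, we get
\begin{equation*}
 \biggl\|\max_{k\le n}\Bigl|\sum_{j=0}^{k-1}\theta^jG\Bigr|\biggr\|
 \le2^{d+1}\|G\|\sum_{a=1}^{2R}\sqrt{n_a}
 \le2^{d+1}\sqrt{2Rn}\,\|G\|.
\end{equation*}
The last expression is at most $2^{d+2}\sqrt n\,2^{\ell/2}\|Q_{2^\ell-1}F\|$. For fixed $n$, the left side is a continuous seminorm of $G\in L^2_\eta$, so we may sum over $\ell$ in \eqref{e:telescope}.
\end{proof}

\section{Convergence in law}\label{sec:conv}

It remains to prove the following criterion.

\begin{thm}\label{thm:criterion}
Let $F\in L^2_\eta$ satisfy $\tnorm F<\infty$. Then $\mu=\lim_{n\to\infty}\|S_nF(1)\|$ exists and is finite, and $S_nF\to\mu B$ in law in $\mathbf D([0,1])$.
\end{thm}

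\subsection{Finitely dependent sequences}

A sequence $(\xi_j)_{j\in\ZZ}$ is $m$-dependent if $(\xi_j)_{j\le k}$ and $(\xi_j)_{j>k+m}$ are independent for every $k$. We use the following form of Donsker's theorem.

\begin{prop}[{\cite[Theorem~20.1]{Bil68}}]\label{prop:mdep}
Let $(\xi_j)$ be strictly stationary, $m$-dependent, centred and square integrable, and put $\sigma^2=\sum_{|j|\le m}\E\xi_0\xi_j$. Then $\frac1n\E\bigl|\sum_{j=0}^{n-1}\xi_j\bigr|^2\to\sigma^2$, and $\frac1{\sqrt n}\sum_{j=0}^{[nt]-1}\xi_j$ converges in law to $\sigma B$ in $\mathbf D([0,1])$.
\end{prop}

The reference states the convergence in law for $\sigma>0$. If $\sigma=0$, apply it to $\xi_j+\varepsilon\zeta_j$ and to $\varepsilon\zeta_j$, where the $\zeta_j$ are i.i.d.\ standard Gaussian variables independent of $(\xi_j)$. The uniform norms of both partial sum processes converge in law to $\varepsilon\sup_t|B_t|$, and we let $\varepsilon\to0$.

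\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
For an integer $H\ge1$, let $F_H=\E_{[-H,H]}F$. By \eqref{e:cond}, $\theta^j\tT^{\ge d}F_H$ is a functional of $\eta|_{[j-H,j+H]}$. These variables form a stationary, centred, $2H$-dependent sequence in $L^2$. By Proposition~\ref{prop:mdep}, there is $\mu_H\ge0$ such that, as $n\to\infty$,
\begin{equation}\label{e:truncated}
 \|S_nF_H(1)\|\to\mu_H,\qquad S_nF_H\to\mu_HB\quad\text{in law}.
\end{equation}

Again by \eqref{e:cond}, $Q_R(F-F_H)=(1-\E_{[-H,H]})Q_RF$. The norm of this variable is at most $\|Q_RF\|$ and tends to $0$ as $H\to\infty$. Dominated convergence in the series \eqref{e:norm} gives $\tnorm{F-F_H}\to0$. So, by Proposition~\ref{prop:max},
\begin{equation}\label{e:remainder}
 \varepsilon_H:=\sup_{n\ge1}\Bigl\|\sup_{t\in[0,1]}|S_nF(t)-S_nF_H(t)|\Bigr\|\xrightarrow[H\to\infty]{}0.
\end{equation}

By \eqref{e:truncated} and \eqref{e:remainder}, the upper and lower limits of $\|S_nF(1)\|$ both lie within $\varepsilon_H$ of $\mu_H$, for every $H$. Hence they have a common finite value $\mu$, and $|\mu-\mu_H|\le\varepsilon_H$. Let $\Phi$ be a bounded $1$-Lipschitz function on $\mathbf D([0,1])$. The Skorohod distance is at most the uniform distance, so \eqref{e:truncated} and \eqref{e:remainder} give
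\begin{equation*}
 \limsup_{n\to\infty}\bigl|\E\Phi(S_nF)-\E\Phi(\mu B)\bigr|\le\varepsilon_H\Bigl(1+\E\sup_{t\in[0,1]}|B_t|\Bigr).
\end{equation*}
Letting $H\to\infty$ completes the proof.
\end{proof}

\begin{rmk}
The argument also reaches the critical exponent up to a logarithm. Keep the assumptions on $\alpha$ and $\psi$, and suppose that $\phi,\dots,\phi^{(r)}$ have polynomial growth for some $r<d$. Suppose that \eqref{e:taylor} holds with $|v|^s$ replaced by $\omega(|v|)$, where $\omega(t)=t^{q_\alpha}\log^{-a}(e+1/t)$ and $a>1$. Since $\omega(\varepsilon t)\le2^a\omega(\varepsilon)\,t^{q_\alpha}\log^a(e+t)$, the estimate \eqref{e:tail} becomes
\begin{equation*}
 \|Q_R\phi(X_0)\|\lesssim\omega(\varepsilon)\lesssim(1+R)^{-1/2}\log^{-a}(2+R).
\end{equation*}
The series \eqref{e:norm} still converges, so the conclusions of Theorems~\ref{thm:main} and~\ref{thm:continuous} hold.
\end{rmk}

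\end{document}
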